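\documentclass{amsart}
\usepackage{tikz}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\abs}[1]{\left\lvert #1 \right\rvert}
\newcommand{\co}{\colon\thinspace}
\newcommand{\term}[1]{\textit{\textbf{#1}}}

\begin{document}
\title[Factorial growth of Betti numbers for hard squares]{A short proof of factorial growth for the Betti numbers of hard squares}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $C(n;p,q)$ be the configuration space of $n$ labeled unit squares in a $p$ by $q$ rectangle. Alpert, Kahle, and MacPherson proved that its $j$th Betti number has the factorial growth rate of $n!$ when $p,q\to\infty$ and $(\frac{n}{pq},\frac{j}{pq})$ tends to an interior point of the ``feasible region''. We give a short, self-contained proof. The main change is that some squares are caged rather than held rigid. These can be added or removed one at a time, so the exact decomposition and packing arguments of the original proof are not needed.
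\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Hard particles in a box are among the simplest models of matter, and Diaconis~\cite{Diaconis09} asked for the Betti numbers of their configuration spaces. For disks in a strip, Alpert, Kahle, and MacPherson~\cite{AKM21} identified a homological liquid regime, in which homology neither vanishes nor agrees with that of point particles. The topology of hard squares in a rectangle was studied by Plachta~\cite{Plachta21} and by Alpert, Bauer, Kahle, MacPherson, and Spendlove~\cite{ABKMS23}. Recent papers treat the boundary between the liquid and gas regimes~\cite{GKW26} and the first homology of the unordered spaces~\cite{PWZ26}. This note is about the size of the homology in the liquid regime.

The \term{board} is $[0,p]\times[0,q]$, divided into $pq$ \term{grid squares}. A configuration consists of $n$ labeled, axis-parallel unit squares in the board, called \term{pieces}, with disjoint interiors. Recording piece $a$ by its upper right corner $(x_a,y_a)$ gives the space
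\[
C(n;p,q)=\bigl\{(x_a,y_a)_{a=1}^n\in([1,p]\times[1,q])^n : \max(\abs{x_a-x_b},\abs{y_a-y_b})\ge 1\text{ for }a\ne b\bigr\}.
\]
All distances are in the $L^\infty$ norm, and homology has coefficients in an arbitrary field $\mathbb F$. The \term{feasible region} $\mathcal R$, which comes from~\cite{ABKMS23}, is the convex hull of $(0,0)$, $(1,0)$, and the points
\[
s_k=\left(\frac{3k}{4k^2},\frac{3k-2}{4k^2}\right),\qquad k\ge 1.
\]
Positive numbers $b_i$ have the \term{factorial growth rate} of $n_i!$ if $\ln b_i/(n_i\ln n_i)\to1$. We give a new proof of the main theorem of Alpert, Kahle, and MacPherson~\cite{AKM24}.

\begin{theorem}[{\cite[Theorem 1.1]{AKM24}}]\label{thm:main}
Suppose that $p_i\le q_i$, that $p_i\to\infty$, and that $(\frac{n_i}{p_iq_i},\frac{j_i}{p_iq_i})$ converges to an interior point $(x,y)$ of $\mathcal R$. Then
\[
\ln\dim H_{j_i}[C(n_i;p_i,q_i)]=n_i\ln n_i+O(n_i).
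\]
In particular, these Betti numbers have the factorial growth rate of $n_i!$.
\end{theorem}

The error term $O(n_i)$ is not stated in~\cite{AKM24}, but it also follows from the estimates there. That paper gets the upper bound from a deformation retraction of $C(n;p,q)$ to a cubical complex~\cite[Theorem 3.5]{ABKMS23}. We use the same ambient cubes, but count cells without retracting.

\begin{lemma}\label{lem:upper}
For all $n,j,p,q$ we have $\dim H_j[C(n;p,q)]\le(4\cdot 3^{16}\,pq)^n$.
\end{lemma}

\begin{proof}
The integer grid divides $([1,p]\times[1,q])^n$ into at most $(4pq)^n$ relatively open cubes. Let $Q$ be one that meets $C=C(n;p,q)$. The $n$ lattice points $(\lfloor x_a\rfloor,\lfloor y_a\rfloor)$ are constant on $Q$, and they are distinct. Two pieces can overlap at a point of $Q$ only if their lattice points are at distance $1$, which holds for at most $4n$ pairs. The hyperplanes $x_a-x_b=\pm1$ and $y_a-y_b=\pm1$ for these pairs cut $Q$ into at most $3^{16n}$ relatively open convex cells, each contained in $C$ or disjoint from it.

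Order the cells contained in $C$ by the dimension of their cube, and then by their own dimension. Since $C$ is closed, the boundary of each lies in the union of the earlier ones. Thus $C$ is built by attaching these cells one at a time, and each attachment raises $\dim H_j$ by at most $1$.
\end{proof}

The substance of the theorem is the lower bound. In~\cite{AKM24} it comes from a configuration of $n$ pieces that becomes completely rigid when the slopes of $j$ bars between pieces are fixed. Rigid configurations are hard to adjust, and the longest part of that proof goes into reaching the exact values of $n,j,p,q$. The vector $(n,j,pq)$ is decomposed over a list of nine kinds of tiles, which are then packed into the board, with a remainder placed in its corners~\cite[Lemmas 5.1 and 5.2]{AKM24}.

Our observation is that complete rigidity is unnecessary: it is enough that no piece can travel far. We carve diamond-shaped cages out of a full board and put loose pieces inside them. Adding one loose piece changes $(n,j)$ by $(1,0)$ or $(1,1)$, and these vectors generate $\mathbb Z^2$. So any error of size $o(pq)$ can be corrected at the end, and we never have to count boundary tiles or pack anything.

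Several ingredients are not new. The cycles made of orbiting boxes and the use of convex combinations come from~\cite{ABKMS23,AKM24}. The bars, the localization of a cocycle by excision, and the mirrored pattern of tiles bordered by triangles come from~\cite{AKM24}. The notions of backbone and rattler are standard in the study of jammed packings~\cite{TS10}, and chains of contacts from wall to wall appear in~\cite{BBK14}. The count that ends Lemma~\ref{lem:relabel} is the uncertainty inequality for finite groups~\cite{Meshulam92,GGI05}. We prove everything that we use, apart from textbook facts.

Section~\ref{sec:warmup} shows the idea in a picture. Section~\ref{sec:relabel} gives a criterion for a cycle to have many independent relabelings, and Section~\ref{sec:build} constructs diagrams that meet it. We prove Theorem~\ref{thm:main} in Section~\ref{sec:proof} and mention two questions in Section~\ref{sec:open}.

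\section{Warm-up example}\label{sec:warmup}

This section is informal, and the proof does not depend on it. Figure~\ref{fig:warmup} shows a full $12$ by $12$ board from which two diamonds have been removed. There remain $96$ light pieces, with $21$ bars joining consecutive pieces along the sides of the diamonds.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=.38]
\foreach \a in {1,...,12}{\foreach \b in {1,...,12}{
  \pgfmathtruncatemacro{\dist}{min(abs(2*\a-9)+abs(2*\b-17),abs(2*\a-17)+abs(2*\b-9))}
  \ifnum\dist>6 \filldraw[fill=gray!25,draw=gray] (\a-1,\b-1) rectangle (\a,\b);\fi}}
\filldraw[fill=gray!80] (4,6) rectangle (5,7) (5,7) rectangle (6,8);
\draw[step=4,dashed] (0,0) grid (12,12);
\draw (0,0) rectangle (12,12);
\draw[very thick] (4.5,4.5)--(7.5,7.5) (.5,8.5)--(3.5,11.5) (4.5,11.5)--(7.5,8.5)
 (.5,7.5)--(3.5,4.5) (8.5,7.5)--(11.5,4.5) (4.5,3.5)--(7.5,.5) (8.5,.5)--(11.5,3.5)
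 (4.5,6.5)--(5.5,7.5);
\end{tikzpicture}
\caption{Two diamonds, one of which holds two rattlers.}
\label{fig:warmup}
\end{figure}

Fix the slopes of the bars. A light piece that moves to the right must push a piece in the next column, either by contact or along a bar, and this continues until the wall is reached. The same happens in the other three directions, so the light pieces cannot move. The dark pieces can move, but cannot leave their diamond. This is true whether we put in zero, one, or two dark pieces, giving $(n,j)=(96,21)$, $(97,21)$, or $(98,22)$.

Now release the slopes. The pieces in each dashed block can orbit one another so that the bars turn independently, sweeping out a $j$-dimensional torus. This torus passes exactly once through the set of trapped configurations just described, so it is nonzero in homology. On a large board, almost every relabeling of the torus misses that set, and this forces the relabelings to span a large space.

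\section{Independent cycles from relabeling}\label{sec:relabel}

A \term{diagram} in a $p$ by $q$ rectangle consists of $n$ pieces occupying distinct grid squares, together with $j$ \term{bars}, each an ordered pair of diagonally adjacent pieces. Numbering the pieces gives a configuration $c\in C=C(n;p,q)$. The position of a piece in $c$ is its \term{home}. Let $\psi\co C\to T^j$ record, for each bar, the direction of the vector from its first piece to its second. Put $\theta=\psi(c)$ and $\Phi=\psi^{-1}(\theta)$.
\begin{itemize}
\item A \term{spin} is a continuous map $\phi\co T^j\to C$ such that $\psi\circ\phi$ has degree $\pm1$, $\phi(0)=c$, and $\phi(t)\notin\Phi$ for $t\neq0$.
\item A \term{trap} is a subset of $\Phi$ that contains $c$ and is both open and closed in $\Phi$.
\end{itemize}
Let $N_d\subseteq C$ be the set of configurations in which every piece is within distance $d$ of home.

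\begin{lemma}\label{lem:relabel}
If a diagram has a spin $\phi$ and a trap $F$ with $\phi(T^j)\cup F\subseteq N_d$, then
\[
\dim H_j[C(n;p,q)]\ge\frac{n!}{(4d+1)^{2n}}.
\]
\end{lemma}

\begin{proof}
The sets $U=C\setminus(\Phi\setminus F)$ and $C\setminus F$ are open and cover $C$. By excision, we can define a linear functional
\[
f\co H_j(C)\to H_j(C,C\setminus F)\cong H_j(U,U\setminus F)\xrightarrow{\ \psi_*\ }H_j(T^j,T^j\setminus\{\theta\})\cong\mathbb F.
\]
Let $z=\phi_*[T^j]$. The image of $\phi$ lies in $U$, so $f(z)=\deg(\psi\circ\phi)=\pm1$.

Let $S_n$ act by relabeling. If $f(\sigma z)\ne0$, then $\sigma\phi(T^j)$ meets $F$, so $\sigma N_d$ meets $N_d$. The position of each label in $\sigma c$ is then within $2d$ of its position in $c$. Hence $f(\sigma z)\neq0$ for at most $M=(4d+1)^{2n}$ permutations $\sigma$.

Choose a basis $\sigma_1z,\dots,\sigma_mz$ for the span of the orbit of $z$. For each $\tau\in S_n$, the functional $f\circ\tau^{-1}$ is nonzero on $\tau z$, so $f(\tau^{-1}\sigma_iz)\ne0$ for some $i$. Each $i$ serves at most $M$ permutations $\tau$. Therefore $mM\ge n!$.
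\end{proof}

\section{Building the diagrams}\label{sec:build}

\subsection{Single blocks}
A diagram without bars has a spin, since $T^0$ is a point. Having a spin is preserved by rotating or reflecting the diagram and by reversing bars. If diagrams in rectangles with disjoint interiors have spins, then their union, in any rectangle containing them, has the \term{product spin}, in which each piece stays in its own rectangle. We need just one more operation.

\begin{lemma}\label{lem:orbit}
Let $m,k\ge1$. In a square of side $(m+1)k$, let $A$ be the lower left box of side $mk$, and let $B_0,\dots,B_m$ be the boxes of side $k$ along the top, from left to right. Suppose that each box contains a diagram with a spin, and that the upper right grid square of $A$ and the lower left grid square of $B_m$ are occupied. Then the union of these diagrams, with a new bar from the first of these two pieces to the second, has a spin.
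\end{lemma}

\begin{figure}[ht]
\centering
\newcommand{\bx}[4]{\filldraw[fill=gray!25] (#1,#2) rectangle (#1+#3,#2+#3); \node at (#1+#3/2,#2+#3/2) {\small $#4$};}
\begin{tikzpicture}[scale=.7]
\draw (0,0) rectangle (3,3) (5,0) rectangle (8,3) (10,0) rectangle (13,3);
\bx{0}{0}{2}{A}\bx{0}{2}{1}{B_0}\bx{1}{2}{1}{B_1}\bx{2}{2}{1}{B_2}
\bx{6}{0}{2}{A}\bx{5}{2}{1}{B_0}\bx{6}{2}{1}{B_1}\bx{7}{2}{1}{B_2}
\bx{11}{0}{2}{A}\bx{10}{0}{1}{B_0}\bx{10}{1}{1}{B_1}\bx{10}{2}{1}{B_2}
\draw[->] (3.5,1.5)--(4.5,1.5);
\draw[->] (8.5,1.5)--(9.5,1.5);
\end{tikzpicture}
\caption{One quarter of the loop, for $m=2$.}
\label{fig:orbit}
\end{figure}

\begin{proof}
Slide $A$ to the right wall. Then slide each of $B_0,\dots,B_m$ in turn to the left wall and down as far as it will go, as in Figure~\ref{fig:orbit}. The resulting arrangement of labeled boxes is the original one turned through a right angle. Following this motion by its three rotated copies gives a loop, parametrized by $s\in T^1$, in which the boxes move by translations.

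Let $w(s)$ be the vector from the center of $A$ to the center of $B_m$, and put $\rho=(m+1)k/2\ge1$. In the first quarter of the loop, $w$ moves straight from $(\rho,\rho)$ to $(-\rho,\rho)$, pausing only at $(\rho-k,\rho)$. So $w$ goes once around the boundary of $[-\rho,\rho]^2$, and it equals $(\rho,\rho)$ only at $s=0$.

Let $j$ be the number of bars, including the new one. For $t\in T^{j-1}$, define $\phi(t,s)$ by placing the boxes according to $s$ and their contents according to the product spin at $t$. Translations preserve the directions of the old bars, so
\[
\psi\circ\phi(t,s)=(g(t),h(t,s)),
\]
where $g$ has degree $\pm1$ and $g(t)\neq g(0)$ for $t\ne0$. When $t=0$, the vector along the new bar is $w(s)-(\rho-1,\rho-1)$. Since $(\rho-1,\rho-1)$ is interior to $[-\rho,\rho]^2$, this vector winds once around the origin, and it has the direction of $(1,1)$ only at $s=0$. Thus $\phi(t,s)\in\Phi$ only at $(0,0)$. Also, the map induced by $\psi\circ\phi$ on $H_1(T^j;\mathbb Z)$ is block triangular with determinant $\pm1$, and this determinant is the degree.
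\end{proof}

We use three families of diagrams. The first two, and the case $\ell=k$ of the third, are the single-cluster tiles of~\cite{AKM24}. All three have spins by Lemma~\ref{lem:orbit}, applied as indicated.
\begin{itemize}
\item $I_r$ has $r$ pieces on the rising diagonal of an $r$ by $r$ square, with bars between consecutive pieces. We let $I_0$ be empty. To get $I_{m+1}$ inductively, take $k=1$, put $I_m$ in $A$ and one piece in $B_m$, and leave the other boxes empty.
\item $\Delta_r$ is $I_r$ with a piece added in every grid square above the diagonal. To get $\Delta_{m+1}$ inductively, take $k=1$, and put $\Delta_m$ in $A$ and one piece in every $B_i$.
\item $Y_{k,\ell}$, for $0\le\ell\le k$, is $I_{2k}$ with a copy of $I_\ell$ added in the upper left quadrant. To get it, take $m=1$, and put $I_k$ in $A$ and in $B_1$, and $I_\ell$ in $B_0$.
\end{itemize}

\subsection{Carved boards}
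Start with a piece in every grid square of the board. To \term{carve} a rectangle of grid squares at \term{scale} $k$, fit into it a largest possible rectangular array of $2k$ by $2k$ \term{blocks}, and color the corners of the blocks alternately black and white. The diagonal joining the white corners of a block cuts it into two triangles. Around each black corner in the interior of the array, four triangles form a \term{diamond}. Remove every piece that is contained in a diamond, and put one bar between each two consecutive pieces along a side of a diamond.

Up to symmetry, each block is now $I_{2k}$, or $\Delta_{2k}$, or full and without bars, according to whether two, one, or none of its black corners are interior. Call the blocks of the first kind \term{inner}. They include all blocks that do not touch the boundary of the array. Finally, choose for each inner block a \term{load} $\ell\in\{0,\dots,k\}$, and add $I_\ell$ to make that block a copy of $Y_{k,\ell}$, up to symmetry.

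A \term{carved diagram} is the result of carving several rectangles with disjoint interiors, possibly at different scales. The added pieces are \term{rattlers}, and each lies in a diamond. All other pieces on the board form the \term{backbone}. Figure~\ref{fig:warmup} has scale $2$ and one inner block, with load $2$.

\begin{lemma}\label{lem:carve}
If the $p$ by $q$ board has a carved diagram with $n$ pieces, $j$ bars, and all scales at most $K$, then
\[
\dim H_j[C(n;p,q)]\ge\frac{n!}{(16K+1)^{2n}}.
\]
\end{lemma}

\begin{proof}
Let $\phi$ be the product of the spins of the blocks, with the pieces outside the blocks stationary. Let $F$ be the set of configurations in $\Phi$ in which the backbone is at home and the center of each rattler is in the closed diamond containing its home. Blocks and diamonds have diameter at most $4K$, so $\phi(T^j)\cup F\subseteq N_{4K}$. The set $F$ is closed and contains $c$. By Lemma~\ref{lem:relabel}, it remains to show that $F$ is open in $\Phi$.

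Let $F'$ be the open subset of $\Phi$ in which each backbone piece is at distance less than $\frac12$ from home and the center of each rattler is in the interior of its diamond. We show that $F=F'$. When the backbone is at home it covers the boundary of every diamond, so no rattler can have its center there. Thus $F\subseteq F'$.

Conversely, take a configuration in $F'$. Let $a$ be a backbone piece whose home is not in the last column. We claim that $x_b-x_a\ge1$ for some backbone piece $b$ whose home is in the next column. Note that $x_b-x_a>0$ for every such $b$. Consider the grid square immediately to the right of the home of $a$.
\begin{itemize}
\item If it is the home of a backbone piece $b$, then $\abs{y_b-y_a}<1$. The two pieces do not overlap, so $x_b-x_a\ge1$.
\item Otherwise it is contained in a diamond, say of scale $k$, that does not contain the home of $a$. Let $(\xi,\eta)$ be the center of the home of $a$, measured from the center of this diamond. These half-integers satisfy $\abs{\xi+1}+\abs\eta<2k\le\abs\xi+\abs\eta$, so $\abs\xi+\abs\eta=2k$ and $\xi\le-\frac32$. Hence $a$ is on a side of the diamond, and a bar joins it to the piece $b$ whose home is centered at $(\xi+1,\eta+\operatorname{sgn}\eta)$. In $\Phi$ this bar has slope $\pm1$, so $\abs{y_b-y_a}=x_b-x_a$. The two pieces do not overlap, so again $x_b-x_a\geq1$.
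\end{itemize}
The claim says that $b$ is displaced to the right at least as far as $a$ is. Repeating it, we reach the last column, where the wall prevents any displacement to the right. So no backbone piece is displaced to the right. By symmetry the same holds in the other three directions. Thus the backbone is at home, and $F'\subseteq F$.
\end{proof}

\section{Main proof}\label{sec:proof}

It remains to find a carved diagram with the required numbers of pieces and bars. We first get these numbers approximately right, and then change some loads.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The numbers of pieces and bars per unit area in $Y_{k,\ell}$ are
\[
v_{k,\ell}=\frac1{4k^2}\bigl(2k+\ell,\ 2k-1+\max(\ell-1,0)\bigr),
\]
so $v_{k,k}=s_k$. Since $s_k\to(0,0)$, the convex hull of $(1,0),s_1,s_2,\dots$ is dense in $\mathcal R$, and so, being convex, it contains the interior of $\mathcal R$. For small $\varepsilon>0$ it therefore contains the point
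\[
\frac{(x,y)-\varepsilon(v_{2,0}+v_{2,1}+v_{2,2})}{1-3\varepsilon}.
\]
This expresses $(x,y)$ as a convex combination
\[
(x,y)=\lambda_0\,(1,0)+\sum_{(k,\ell)\in P}\lambda_{k,\ell}\,v_{k,\ell},
\]
where $P$ is a finite set containing $(2,0)$, $(2,1)$, and $(2,2)$, and every $\lambda_{k,\ell}$ is positive. Let $K$ be the largest $k$ that occurs. These choices do not depend on the index $i$, which we now omit. Since $p,q\to\infty$, we have $p+q=o(pq)$.

Stack in the board one band of width $p$ and height $\lfloor\lambda_{k,\ell}\,q\rfloor$ for each $(k,\ell)\in P$. Carve that band at scale $k$, giving every inner block load $\ell$, and leave the rest of the board full. The inner blocks cover all but $O(p+q)$ of the area of each band, and the uncovered part holds $O(p+q)$ pieces and bars. So the numbers $n'$ of pieces and $j'$ of bars satisfy $(n',j')=pq\,(x,y)+o(pq)$. The same is true of $(n,j)$, so
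\[
(n,j)-(n',j')=\alpha\,(1,0)+\beta\,(1,1)
\]
for integers $\alpha$ and $\beta$ of size $o(pq)$.

An inner block of scale $2$ with load $0$, $1$, or $2$ contributes $(4,3)$, $(5,3)$, or $(6,4)$ to $(n',j')$. The number of blocks of each of these three kinds is of order $pq$, so for large $i$ it exceeds $\abs\alpha+\abs\beta$. In $\abs\alpha$ of these blocks, change the load from $0$ to $1$ if $\alpha>0$, or from $1$ to $0$ if $\alpha<0$. In $\abs\beta$ others, change it from $1$ to $2$ if $\beta>0$, or from $2$ to $1$ if $\beta<0$.

The result is a carved diagram with exactly $n$ pieces and $j$ bars. Lemmas~\ref{lem:carve} and~\ref{lem:upper} give
\[
\frac{n!}{(16K+1)^{2n}}\le\dim H_j[C(n;p,q)]\le(4\cdot3^{16}\,pq)^n.
\]
Since $x>0$, we have $n\to\infty$ and $n\le pq=O(n)$. So the logarithms of both bounds are $n\ln n+O(n)$.
\end{proof}

\section{Open problems}\label{sec:open}

Two questions from~\cite{AKM24} bear directly on this argument.
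\begin{enumerate}
\item It is conjectured there that the error term in Theorem~\ref{thm:main} has the form $C_{x,y}\,n_i+o(n_i)$. The constants in our two bounds are far apart, and the proof does not show that such a limit exists.
\item That paper also asks for an analogue for round disks in a box. The proof of Lemma~\ref{lem:relabel} uses the shape of the pieces only to bound the number of homes near a given one. For which densities and degrees do disks admit a spin and a trap in which every disk stays a bounded distance from home?
\end{enumerate}

\end{document}
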